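\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
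\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\title[A Direct Proof of the Mean-Field Limit in Hilbert Spaces]{A Direct Proof of the Mean-Field Limit for Controlled Particle Systems in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Feo, Gozzi, \'Swi\k{e}ch and Wessels proved that the value functions of controlled systems of $n$ stochastic evolution equations with common noise converge to the unique $L$-viscosity solution of a Hamilton--Jacobi--Bellman equation on the Wasserstein space, and that the lift of this solution is the value function of a control problem. We give a short proof of their theorem at full strength. The $n$-particle problem is the lifted problem restricted to step functions. Density of step functions then gives pointwise convergence, symmetry of the particles gives law invariance of the limit, and a finite net gives uniformity. No limit is taken in a partial differential equation. We also give a short proof of their exact projection theorem under weaker hypotheses.
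\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the mean-field limit of $n$ controlled particles in a real separable Hilbert space $H$. The particles share one cylindrical Wiener process $W$ and solve
\begin{equation}\label{eq:particles}
\dd x_i(s)=\big[Ax_i(s)+f(x_i(s),\mu_{\bx(s)},a_i(s))\big]\dd s+\sigma(x_i(s),\mu_{\bx(s)})\,\dd W(s),\qquad x_i(t)=x_i,
\end{equation}
for $i=1,\dots,n$, where $A$ is maximal dissipative and $\mu_{\bx}=\frac1n\sum_i\delta_{x_i}$. The value function is
\begin{equation}\label{eq:un}
u_n(t,\bx)=\inf_{a_1,\dots,a_n}\frac1n\sum_{i=1}^n\E\Big[\int_t^T l(x_i(s),\mu_{\bx(s)},a_i(s))\,\dd s+\mathcal U_T(x_i(T),\mu_{\bx(T)})\Big].
\end{equation}
Following the lifting procedure of P.-L.~Lions \cite{Card}, one replaces the label $i$ by a point of $\Omega=(0,1)$. This gives a control problem in $E=L^2(\Omega;H)$, described in Section~\ref{sec:control}, with value function $U$ and Hamilton--Jacobi--Bellman (HJB) equation
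\begin{equation}\label{eq:HJB}
\begin{cases}
\partial_tv+\frac12\Tr\big(\Sigma(X)\Sigma(X)^*D^2v\big)+\lla\cA X,Dv\rra+\tilde{\mathcal H}(X,Dv)=0&\text{in }(0,T)\times E,\\
v(T,\cdot)=U_T.
\end{cases}
\end{equation}
The main theorem of de Feo, Gozzi, \'Swi\k{e}ch and Wessels \cite[Theorem 5.7]{dFGSW} states that $u_n(t,\bx)-\cV(t,\mu_\bx)\to0$ uniformly when second moments stay bounded. Here $\cV$ is the unique function of measures whose lift $V$ solves \eqref{eq:HJB}, and $V=U$. Our purpose is to give a shorter and more elementary proof.

\medskip
\paragraph{\textbf{Literature: case $H=\R^d$.}}
General limit theorems based on relaxed controls and weak compactness are due to Lacker \cite{Lacker} and, with common noise, to Djete, Possama\"i and Tan \cite{DPT}. For purely common noise, convergence was proved in \cite{GMS,MS,SW} by passing to the limit in the HJB equations of the particle systems, and rates were obtained in \cite{DJS} by doubling variables. The lifted control problem was brought into this setting in \cite{MS}. The fact that particle controls are admissible in the limit problem, so that $\cV\le u_n$, appears in \cite{SW} and \cite[Proposition 6.1]{CDJM}. Both papers also give conditions for equality.

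The work closest to ours in method is that of Cavagnari, Lisini, Orrieri and Savar\'e \cite{CLOS} on deterministic problems with a compact control set. They approximate controls by controls that are piecewise constant in the label, and they prove convergence of the particle problems. They obtain law invariance of the value from an equivalence with Eulerian and Kantorovich formulations, which uses the superposition principle.

\medskip
\paragraph{\textbf{Literature: infinite dimensional case.}}
The only earlier proof of the theorem that we know is the one in \cite{dFGSW}. It extends the scheme of \cite{GMS,MS,SW} by means of $B$-continuous viscosity solutions \cite[Chapter 3]{FGS}. The introduction of \cite{dFGSW} surveys related infinite dimensional results, including those with idiosyncratic noise.

\medskip
\paragraph{\textbf{Our contributions.}}
We prove the convergence theorem, Theorem~\ref{thm:main}, in three steps.
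\begin{enumerate}[label=(\roman*)]
\item The function $u_n$ is the value of the lifted problem restricted to step functions on $n$ equal intervals. Step functions are dense, so these values converge pointwise to $U$.
\item The functions $u_n$ are symmetric and uniformly Lipschitz in a weak norm, hence Lipschitz in the corresponding Wasserstein distance. The limit $U$ inherits this bound, so it depends only on the law of its argument.
\item Measures with bounded second moment form a totally bounded set for this distance, so the convergence is uniform.
\end{enumerate}
The HJB equation is treated separately, by truncating the controls and applying the textbook characterization of value functions, Theorem~\ref{thm:FGS}. That result involves neither particles nor measures, and \cite{dFGSW} uses it as well. Steps (i)--(iii) do not depend on it.

Section~\ref{sec:projection} is a supplement. It reproves the projection theorem \cite[Theorem 7.1]{dFGSW} by sampling one label from each interval, without compactness of $B$ and with differentiability required only in the norm of $E$.

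\medskip
\paragraph{\textbf{Comparison with the state of the art.}}
In \cite{dFGSW} the limit is built by extending $u_n$ to all measures and extracting a diagonal subsequence. Test functions and maximum points are then transferred from $E$ to $H^n$, and one passes to the limit in each term of the HJB equation for $u_n$. The limit is recognized as $U$ only at the end. We compare $u_n$ with $U$ from the start, so none of this is needed, and neither the equations for $u_n$ nor continuity estimates for the Hamiltonian appear. In addition, the fractional moment estimates of \cite[Proposition 5.3]{dFGSW} are replaced by second moments and one use of Minkowski's inequality (Lemma~\ref{lem:stability}). Unlike \cite{CLOS,DPT,Lacker}, we need no relaxed or Eulerian formulation.

We keep from \cite{dFGSW} and its predecessors the weak norm and its compactness, the passage from symmetry to Wasserstein bounds, the truncation of the Hamiltonian, and the embedding of the particle system (Lemma~\ref{lem:particles}). All of these are proved below. Our argument needs the control representation, so it does not cover the nonconvex Hamiltonians of \cite{GMS,DJS}.

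\section{Notation}

\begin{itemize}[leftmargin=2em]
\item $H$, $\Xi$, $\Lambda$ are real separable Hilbert spaces, and $L_2$ denotes Hilbert--Schmidt operators. We fix $T>0$, $r\in[1,2)$, a set $\tilde\Lambda\subset\Lambda$ and a point $q_0\in\tilde\Lambda$. With $B$ as in Assumption~\ref{as:A}, we put $|x|_{-1}^2=\langle Bx,x\rangle$.

\item $\Omega=(0,1)$ carries Lebesgue measure. The space $E=L^2(\Omega;H)$ has inner product $\lla\cdot,\cdot\rra$ and norm $\|\cdot\|$. The $L^2(\Omega)$ and $L^r(\Omega)$ norms of $|X|_{-1}$ are written $\|X\|_{-1}$ and $\|X\|_{-1,r}$. The set $\cE=L^2(\Omega;\tilde\Lambda)$ carries the norm $\|\cdot\|_\Lambda$ of $L^2(\Omega;\Lambda)$ and contains the constant $q_0$.

\item $\cP_2(H)$ is the set of Borel probability measures on $H$ with finite second moment, and $\mathfrak M^2_m(H)$ consists of those with second moment at most $m$. The law of $X\in E$ is $\mu_X$. Every element of $\cP_2(H)$ is such a law.

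\item $d_r$ and $d_{-1,r}$ are the $r$-Wasserstein distances on $\cP_2(H)$ for the norms $|\cdot|$ and $|\cdot|_{-1}$. Thus $d_r(\mu_X,\mu_Y)\le\|X-Y\|$ and
\begin{equation}\label{eq:norms}
d_{-1,r}(\mu_X,\mu_Y)\le\|X-Y\|_{-1,r}\le\|X-Y\|_{-1}\le\|B\|^{1/2}\|X-Y\|.
\end{equation}

\item Let $A^n_i=(\frac{i-1}n,\frac in)$ and $X^\bx_n=\sum_ix_i\one_{A^n_i}$, so that $X^\bx_n$ has law $\mu_\bx$. The elements of $E$ and $\cE$ that are constant on each $A^n_i$ form the sets $E_n$ and $\cE_n$. The operator $P_n$ averages a function over each $A^n_i$. It converges strongly to the identity in $E$ and in $L^2(\Omega;\Lambda)$.

\item By Birkhoff's theorem, doubly stochastic matrices are convex combinations of permutation matrices. Hence, with $\by_\pi=(y_{\pi(1)},\dots,y_{\pi(n)})$ for a permutation $\pi$,
\begin{equation}\label{eq:birkhoff}
d_{-1,r}(\mu_\bx,\mu_\by)=\min_\pi\|X^\bx_n-X^{\by_\pi}_n\|_{-1,r}.
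\end{equation}

\item Constants $C,c>0$ depend only on the data of the problem, never on $n$.
\end{itemize}

\section{The Control Problems}\label{sec:control}

Let $W$ be a cylindrical Wiener process in $\Xi$ on a complete probability space $(\Omega',\mathcal F,\mathbb P)$, with its augmented natural filtration. The symbol $\E$ always refers to $\mathbb P$, not to $\Omega$.

The values of the problems below do not depend on this reference probability space. Indeed, a control agrees almost everywhere with a predictable functional of the Wiener path, and this functional determines the joint law of the control and the state; see \cite[Section 2.3.2]{FGS}. Since the coefficients are autonomous, we may therefore run the problem with initial time $t$ on $[0,T-t]$ instead of $[t,T]$. We always do so, and we define all controls on $[0,T]$.

\subsection{The Finite Particle System Control Problem}
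The functions $f$ and $l$ are defined on $H\times\cP_2(H)\times\tilde\Lambda$, with values in $H$ and $\R$. The functions $\sigma$ and $\mathcal U_T$ are defined on $H\times\cP_2(H)$, with values in $L_2(\Xi,H)$ and $\R$. The infimum in \eqref{eq:un} runs over progressively measurable, square integrable, $\tilde\Lambda$-valued processes. All state equations are understood in the mild sense.

\subsection{The Lifted Limit Control Problem}
Let $(\cA X)(\omega)=AX(\omega)$, with domain $L^2(\Omega;\mathcal D(A))$. For $X\in E$ and $Q\in\cE$ put
\begin{align*}
F(X,Q)&=f(X(\cdot),\mu_X,Q(\cdot)),&\Sigma(X)&=\sigma(X(\cdot),\mu_X),\\
L(X,Q)&=\int_\Omega l(X(\omega),\mu_X,Q(\omega))\,\dd\omega,&U_T(X)&=\int_\Omega\mathcal U_T(X(\omega),\mu_X)\,\dd\omega.
\end{align*}
A \emph{control} is a progressively measurable $\cE$-valued process $a$ with $\|a\|_{M^2}^2=\E\int_0^T\|a(s)\|_\Lambda^2\,\dd s<\infty$. The state and the cost are given by
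\begin{gather}
\dd X^a(s)=[\cA X^a(s)+F(X^a(s),a(s))]\,\dd s+\Sigma(X^a(s))\,\dd W(s),\qquad X^a(0)=X,\label{eq:lifted}\\
J(t,X;a)=\E\Big[\int_0^{T-t}L(X^a(s),a(s))\,\dd s+U_T(X^a(T-t))\Big].\notag
\end{gather}
A \emph{control set} is a subset $\cC\subset\cE$ containing $q_0$. We define
\[
U_\cC(t,X)=\inf\{J(t,X;a):a\text{ is a $\cC$-valued control}\},\qquad U=U_\cE,\qquad U_n=U_{\cE_n}.
\]
The Hamiltonian in \eqref{eq:HJB} is
\[
\tilde{\mathcal H}(X,P)=\int_\Omega\,\inf_{q\in\tilde\Lambda}\big\{\langle f(X(\omega),\mu_X,q),P(\omega)\rangle+l(X(\omega),\mu_X,q)\big\}\,\dd\omega.
\]

\section{Assumptions and Preliminaries}

\begin{assumption}\label{as:A}
The linear operator $A$ is densely defined and maximal dissipative. The operator $B\in L(H)$ is self-adjoint and strictly positive, $A^*B\in L(H)$, and $\langle A^*Bx,x\rangle\le c_0|x|_{-1}^2$ for some $c_0\ge0$ and all $x\in H$.
\end{assumption}

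\begin{assumption}\label{as:coeff}
The functions $f$ and $l$ are continuous. For all $x,y\in H$, $\mu,\beta\in\cP_2(H)$ and $p,q\in\tilde\Lambda$,
\begin{align}
\langle f(x,\mu,p)-f(y,\beta,q),B(x-y)\rangle&\le C\big(|x-y|_{-1}^2+d_{-1,r}^2(\mu,\beta)+|p-q|_\Lambda^2\big),\label{eq:f}\\
|\sigma(x,\mu)-\sigma(y,\beta)|_{L_2(\Xi,H)}&\le C\big(|x-y|_{-1}+d_{-1,r}(\mu,\beta)\big),\label{eq:sigma}\\
|f(x,\mu,q)-f(y,\beta,q)|&\le C\big(|x-y|+d_r(\mu,\beta)\big),\notag\\
|l(x,\mu,q)-l(y,\beta,q)|&\le C\big(|x-y|_{-1}+d_{-1,r}(\mu,\beta)\big),\notag\\
|\mathcal U_T(x,\mu)-\mathcal U_T(y,\beta)|&\le C\big(|x-y|_{-1}+d_{-1,r}(\mu,\beta)\big),\notag\\
|f(x,\mu,q)-f(x,\mu,q_0)|&\le C(1+|q|_\Lambda),\notag\\
c|q|_\Lambda^2-C\le l(x,\mu,q)-l(x,\mu,q_0)&\le C(1+|q|_\Lambda^2).\notag
\end{align}
\end{assumption}

\begin{assumption}\label{as:compact}
The operator $B$ is compact.
\end{assumption}

These conditions follow from the hypotheses of \cite[Theorem 5.7]{dFGSW}, namely Assumptions 4.1--4.3, 4.4(i)(ii)(iv) and 4.5(i)(ii)(iv) there. In that paper $f=f_1+f_2$ and $l=l_1+l_2$, where $f_1,l_1$ do not depend on $q$, and the bounds imposed on $f_2,l_2$ give the last two lines of Assumption~\ref{as:coeff}. We do not need $\tilde\Lambda$ to be convex.

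Assumptions \ref{as:A} and \ref{as:coeff} are in force throughout. Assumption~\ref{as:compact} is used only where stated.

\subsection{The Operators \texorpdfstring{$\cA$ and $\cB$}{A and B}}
Applying $e^{sA}$ pointwise in $\omega$ defines a contraction semigroup on $E$, which is strongly continuous by dominated convergence. Its resolvent, being its Laplace transform, acts pointwise, so its generator is $\cA$. The same argument applies to the adjoint semigroup. Hence $\cA$ and $(\cB X)(\omega)=BX(\omega)$ satisfy Assumption~\ref{as:A} on $E$.

We use two consequences. First, since $e^{h\cA}X-X=\cA\int_0^he^{s\cA}X\,\dd s$,
\begin{equation}\label{eq:semigroup}
\|e^{h\cA}X-X\|_{-1}^2=\int_0^h\lla\cA^*\cB(e^{h\cA}X-X),e^{s\cA}X\rra\,\dd s\le Ch\|X\|^2.
\end{equation}
Second, let $Z$ be the mild solution of $\dd Z=(\cA Z+\phi)\,\dd s+\Gamma\,\dd W$, where $Z(0)\in E$ and $\phi,\Gamma$ are progressively measurable and square integrable. Then
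\begin{equation}\label{eq:ito}
\E\|Z(s)\|_{-1}^2\le\|Z(0)\|_{-1}^2+\E\int_0^s\Big(2c_0\|Z\|_{-1}^2+2\lla\phi,\cB Z\rra+\|B\|\,\|\Gamma\|_{L_2(\Xi,E)}^2\Big)\dd\tau.
\end{equation}
To see this, note that $Z_k=k(k-\cA)^{-1}Z$ is a strong solution with correspondingly regularized data. Apply It\^o's formula to $\lla\cB Z_k,Z_k\rra$, use $\lla\cA Z_k,\cB Z_k\rra\le c_0\|Z_k\|_{-1}^2$, and let $k\to\infty$.

\subsection{Properties of the Coefficients of the Lifted Problem}
Integrating Assumption~\ref{as:coeff} over $\Omega$ and using \eqref{eq:norms} gives
\begin{equation}\label{eq:lip}
\begin{aligned}
\|F(X,Q)-F(Y,Q)\|&\le C\|X-Y\|,\\
\lla F(X,Q)-F(Y,Q),\cB(X-Y)\rra&\le C\|X-Y\|_{-1}^2,\\
\|\Sigma(X)-\Sigma(Y)\|_{L_2(\Xi,E)}&\le C\|X-Y\|_{-1},\\
|L(X,Q)-L(Y,Q)|+|U_T(X)-U_T(Y)|&\le C\|X-Y\|_{-1,r},
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:growth}
\begin{aligned}
\|F(X,Q)-F(X,q_0)\|&\le C(1+\|Q\|_\Lambda),\\
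c\|Q\|_\Lambda^2-C\le L(X,Q)-L(X,q_0)&\le C(1+\|Q\|_\Lambda^2).
\end{aligned}
\end{equation}
The maps $F$ and $L$ are continuous in $Q$ by dominated convergence, because a convergent sequence in $L^2$ has an almost everywhere convergent subsequence with a square integrable majorant.

The usual contraction argument for Lipschitz coefficients \cite[Chapter 7]{DPZ} gives unique mild solutions of \eqref{eq:particles} and \eqref{eq:lifted}. The It\^o isometry and Gr\"onwall's inequality give
\begin{equation}\label{eq:moment}
\sup_{s\le T}\E\|X^a(s)\|^2\le C\big(1+\|X\|^2+\|a\|_{M^2}^2\big).
\end{equation}

\subsection{The HJB Equation in the Wasserstein Space}
As in \cite{dFGSW}, this equation is interpreted through its lifted form \eqref{eq:HJB}.

\begin{definition}
The lift of $\cV:[0,T]\times\cP_2(H)\to\R$ is $V(t,X)=\cV(t,\mu_X)$. We call $\cV$ an $L$-viscosity solution if $V$ is a $\cB$-continuous viscosity solution of \eqref{eq:HJB} (Definition~\ref{def:viscosity}).
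\end{definition}

Uniqueness will hold in the class $\mathcal S$ of functions $v:[0,T]\times E\to\R$ that are uniformly continuous on bounded sets and Lipschitz in $X$ for $\|\cdot\|$, uniformly in $t$.

\section{Convergence of the Value Functions}

\subsection{Estimates for the Lifted Control Problem}
We need stability in the norm $\|\cdot\|_{-1,r}$, because the compactness in Lemma~\ref{lem:net} requires $r<2$. We estimate the second moment at each label first, and integrate over labels afterwards.

\begin{lemma}\label{lem:stability}
Let $X^a$ and $Y^b$ solve \eqref{eq:lifted} with initial values $X,Y\in E$ and controls $a,b$. Then
\[
\sup_{s\le T}\E\|X^a(s)-Y^b(s)\|_{-1,r}^2\le C\big(\|X-Y\|_{-1,r}^2+\|a-b\|_{M^2}^2\big).
\]
\end{lemma}

\begin{proof}
Put $\Delta=X^a-Y^b$ and
\[
\rho(s)=\E\|\Delta(s)\|_{-1,r}^2,\qquad\alpha(\omega)^2=\E\int_0^T|a(\tau,\omega)-b(\tau,\omega)|_\Lambda^2\,\dd\tau.
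\]
The function $\rho$ is bounded by \eqref{eq:moment}. For a Borel set $S\subset\Omega$, multiplication by $\one_S$ commutes with $e^{s\cA}$, so \eqref{eq:ito} applies to $\one_S\Delta$. By \eqref{eq:f} and \eqref{eq:sigma},
\[
\E\|\one_S\Delta(s)\|_{-1}^2\le C\int_S\Big(|\Delta(0,\omega)|_{-1}^2+\alpha(\omega)^2+\int_0^s\rho\,\dd\tau\Big)\dd\omega+C\int_0^s\E\|\one_S\Delta(\tau)\|_{-1}^2\,\dd\tau.
\]
Gr\"onwall's inequality removes the last term. Since $S$ is arbitrary, for each $s$ and almost every $\omega$ we get
\[
\big(\E|\Delta(s,\omega)|_{-1}^2\big)^{1/2}\le C\Big(|\Delta(0,\omega)|_{-1}+\alpha(\omega)+\Big(\int_0^s\rho\,\dd\tau\Big)^{1/2}\Big).
\]
Take the $L^r(\Omega)$ norm of both sides. Since $2/r\ge1$, Minkowski's integral inequality gives
\[
\rho(s)^{r/2}=\Big\|\int_\Omega|\Delta(s,\omega)|_{-1}^r\,\dd\omega\Big\|_{L^{2/r}(\Omega')}\le\int_\Omega\big(\E|\Delta(s,\omega)|_{-1}^2\big)^{r/2}\dd\omega.
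\]
Also $\|\alpha\|_{L^r}\le\|\alpha\|_{L^2}=\|a-b\|_{M^2}$. Therefore
\[
\rho(s)\le C\Big(\|X-Y\|_{-1,r}^2+\|a-b\|_{M^2}^2+\int_0^s\rho\,\dd\tau\Big),
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:modulus}
For every control set $\cC$, the function $U_\cC$ is finite, and
\begin{equation}\label{eq:modulus}
|U_\cC(t,X)-U_\cC(t',Y)|\le C\|X-Y\|_{-1,r}+C(1+\|X\|)|t-t'|^{1/2},
\end{equation}
with $C$ independent of $\cC$. In particular, $U_\cC\in\mathcal S$.
\end{prop}

\begin{proof}
To compute $U_\cC(t,X)$ it suffices to use controls equal to $q_0$ after time $T-t$. For such controls, \eqref{eq:lip}--\eqref{eq:moment} give
\[
J(t,X;a)\ge c\|a\|_{M^2}^2-C(1+\|X\|+\|a\|_{M^2}),\qquad J(t,X;q_0)\le C(1+\|X\|).
\]
So $U_\cC$ is finite, and we may further restrict to controls with $\|a\|_{M^2}\le C(1+\|X\|)$. The case $t=t'$ of \eqref{eq:modulus} follows from Lemma~\ref{lem:stability} with $b=a$ and the last line of \eqref{eq:lip}.

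Now let $Y=X$, and let $a$ be restricted as above. The mild formula on $[s,s+h]$, the Cauchy--Schwarz inequality and the It\^o isometry give
\[
\E\|X^a(s+h)-e^{h\cA}X^a(s)\|^2\le C(1+\|X\|)^2h.
\]
By \eqref{eq:semigroup} and \eqref{eq:moment}, the same bound holds for $\E\|X^a(s+h)-X^a(s)\|_{-1}^2$. Thus the terminal costs in $J(t,X;a)$ and $J(t',X;a)$ differ by at most $C(1+\|X\|)|t-t'|^{1/2}$.

In the running cost, passing from $t$ to $t'$ adds or removes an interval of length $|t-t'|$. On an added interval $a=q_0$, so $L\le C(1+\|X^a\|)$. On a removed interval $L\ge-C(1+\|X^a\|)$. In both cases
\[
U_\cC(t',X)\le J(t',X;a)\le J(t,X;a)+C(1+\|X\|)|t-t'|^{1/2}.
\]
Take the infimum over $a$, and then exchange $t$ and $t'$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $\cC_k\subset\cC$ be control sets such that $\dist(Q,\cC_k)\to0$ for every $Q\in\cC$. Then $U_{\cC_k}\to U_\cC$ pointwise.
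\end{lemma}

\begin{proof}
Let $a$ be a $\cC$-valued control. Fix a dense sequence in $\cC_k$, and let $a_k(s)$ be its first term whose distance from $a(s)$ is less than $\dist(a(s),\cC_k)+1/k$. Then $a_k$ is progressively measurable, $a_k\to a$ pointwise, and $\|a_k-a\|_\Lambda\le\|a-q_0\|_\Lambda+1$. By Lemma~\ref{lem:stability} and \eqref{eq:lip},
\[
|J(t,X;a_k)-J(t,X;a)|\le C\|a_k-a\|_{M^2}+\E\int_0^T|L(X^a,a_k)-L(X^a,a)|\,\dd s.
\]
Both terms tend to zero by dominated convergence, using \eqref{eq:growth} and the continuity of $L$. Hence $\limsup_kU_{\cC_k}\le U_\cC$. The inclusion $\cC_k\subset\cC$ gives $U_{\cC_k}\ge U_\cC$.
\end{proof}

\subsection{The Lifted HJB Equation}
The next proposition enters only part (iii) of the main theorem. The truncation in its proof is the one used in \cite[Propositions 5.5 and 6.3]{dFGSW}.

\begin{prop}\label{prop:HJB}
The function $U$ is the unique $\cB$-continuous viscosity solution of \eqref{eq:HJB} in $\mathcal S$. Moreover, $U=U_\cC$ for some bounded countable control set $\cC$.
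\end{prop}

\begin{proof}
For a control set $\cC$, put
\begin{equation}\label{eq:HC}
\tilde{\mathcal H}_\cC(X,P)=\inf_{Q\in\cC}\big\{\lla F(X,Q),P\rra+L(X,Q)\big\}.
\end{equation}
Clearly $\tilde{\mathcal H}\le\tilde{\mathcal H}_\cE$. For the converse, let $(q_j)$ be dense in $\tilde\Lambda$ and put $g_j=\langle f(X,\mu_X,q_j),P\rangle+l(X,\mu_X,q_j)\in L^1(\Omega)$. Choosing at each $\omega$ the first minimizing index $j\le k$ defines a simple function $Q\in\cE$. Hence $\tilde{\mathcal H}_\cE(X,P)\le\int_\Omega\min_{j\le k}g_j\,\dd\omega$, and monotone convergence gives $\tilde{\mathcal H}_\cE=\tilde{\mathcal H}$.

Let $\cQ\ni q_0$ be a countable dense subset of $\cE$, and let $\cQ_K=\{Q\in\cQ:\|Q\|_\Lambda\le K\}$ for integers $K\ge|q_0|_\Lambda$. By continuity, $\tilde{\mathcal H}=\tilde{\mathcal H}_\cQ$. If $\|P\|\le R$, then by \eqref{eq:growth} the expression minimized in \eqref{eq:HC} exceeds its value at $q_0$ by at least
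\[
c\|Q\|_\Lambda^2-C-CR(1+\|Q\|_\Lambda).
\]
So there is $K(R)$ such that $\tilde{\mathcal H}(X,P)=\tilde{\mathcal H}_{\cQ_K}(X,P)$ whenever $\|P\|\le R$ and $K\ge K(R)$.

If $v$ is $R$-Lipschitz in $X$ and $v\pm\psi$ has a local extremum for a test function $\psi$, then $\|D\psi\|\le R$ at that point. For such $v\in\mathcal S$ and $K\ge K(R)$, equation \eqref{eq:HJB} is therefore equivalent to the equation with Hamiltonian $\tilde{\mathcal H}_{\cQ_K}$. By Theorem~\ref{thm:FGS}(i),
\[
v\text{ solves \eqref{eq:HJB}}\quad\Longleftrightarrow\quad v=U_{\cQ_K}.
\]
The functions $U_{\cQ_K}$ have a common Lipschitz constant by Proposition~\ref{prop:modulus}, so they solve \eqref{eq:HJB} for large $K$. Any solution in $\mathcal S$ equals $U_{\cQ_K}$ for all large $K$, and hence equals $U$ by Lemma~\ref{lem:density}.
\end{proof}

\subsection{Convergence of \texorpdfstring{$u_n$}{un}}
The following observation is used in \cite[Lemmas 7.2 and 7.3]{dFGSW} for the projection theorem. Here it is the starting point of the convergence proof.

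\begin{lemma}\label{lem:particles}
If $X\in E_n$ and $a$ is $\cE_n$-valued, then $X^a$ stays in $E_n$. Moreover, $u_n(t,\bx)=U_n(t,X^\bx_n)$, and this function is symmetric in $x_1,\dots,x_n$.
\end{lemma}

\begin{proof}
The $\cE_n$-valued controls are exactly the processes $a=\sum_ia_i\one_{A^n_i}$ with $(a_i)$ admissible in \eqref{eq:un}. Apply the bounded linear map $\bx\mapsto X^\bx_n$ to the mild form of \eqref{eq:particles}. Since $e^{s\cA}$ acts pointwise and $X_n^{\bx(s)}$ has law $\mu_{\bx(s)}$, the process $X_n^{\bx(s)}$ solves \eqref{eq:lifted} with control $a$. Integrals over $\Omega$ become averages over $i$, so the two costs agree.

Finally, permuting the initial values and the controls permutes the trajectories and leaves the cost unchanged.
\end{proof}

\begin{lemma}\label{lem:net}
Under Assumption~\ref{as:compact}, each set $\mathfrak M^2_m(H)$ is totally bounded for $d_{-1,r}$.
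\end{lemma}

\begin{proof}
Since $B^{1/2}$ is compact, the ball $\{|x|\le R\}$ has a finite $\eps$-net for $|\cdot|_{-1}$. Let $g$ send each point of the ball to the first net point within distance $\eps$, and all other points to $0$. For $\mu\in\mathfrak M^2_m(H)$,
\[
d_{-1,r}^r(\mu,g_\#\mu)\le\eps^r+C\int_{|x|>R}|x|^r\,\mu(\dd x)\le\eps^r+CmR^{r-2}.
\]
As $r<2$, the right side can be made arbitrarily small. The measures $g_\#\mu$ are supported on a fixed finite set, and the probability measures on a finite set form a compact set.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:A}--\ref{as:compact} hold. Then:
\begin{enumerate}[label=(\roman*)]
\item There is a function $\cV:[0,T]\times\cP_2(H)\to\R$ whose lift $V$ equals $U$.
\item For every $m>0$,
\[
\lim_{n\to\infty}\sup\big\{|u_n(t,\bx)-\cV(t,\mu_\bx)|:\ t\in[0,T],\ \bx\in H^n,\ \mu_\bx\in\mathfrak M^2_m(H)\big\}=0.
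\]
\item $\cV$ is the unique $L$-viscosity solution whose lift belongs to $\mathcal S$.
\end{enumerate}
Parts (i) and (iii) hold without Assumption~\ref{as:compact}.
\end{theorem}

\begin{proof}
\textbf{Step 1: pointwise convergence.} Let $Q\in\cE$. Replace each of the $n$ values of $P_nQ$ by a point of $\tilde\Lambda$ that is nearest to it up to an error $1/n$. Since $Q$ is $\tilde\Lambda$-valued, this moves $P_nQ$ by at most $\|Q-P_nQ\|_\Lambda+1/n$. Thus
\[
\dist(Q,\cE_n)\le2\|Q-P_nQ\|_\Lambda+1/n\to0.
\]
Lemma~\ref{lem:density} gives $U_n\to U$ pointwise. Since $P_nX\to X$, it follows from \eqref{eq:modulus} that
\begin{equation}\label{eq:pointwise}
U_n(t,P_nX)\to U(t,X)\qquad\text{for all }(t,X)\in[0,T]\times E.
\end{equation}

\textbf{Step 2: law invariance.} Let $X,Y\in E_n$. By Lemma~\ref{lem:particles}, permuting the $n$ values of $Y$ does not change $U_n(t',Y)$. Minimizing \eqref{eq:modulus} over these permutations and using \eqref{eq:birkhoff}, we obtain
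\begin{equation}\label{eq:wass}
|U_n(t,X)-U_n(t',Y)|\le Cd_{-1,r}(\mu_X,\mu_Y)+C(1+\|X\|)|t-t'|^{1/2}.
\end{equation}
For arbitrary $X,Y\in E$, apply this to $P_nX$ and $P_nY$ and let $n\to\infty$. By \eqref{eq:pointwise} and \eqref{eq:norms}, the function $U$ satisfies \eqref{eq:wass} on all of $E$. In particular $U(t,X)$ depends only on $(t,\mu_X)$. This proves (i), and (iii) follows from Proposition~\ref{prop:HJB}.

\textbf{Step 3: uniformity.} Fix $\eps>0$. By Lemma~\ref{lem:net} there are finitely many points $(t_j,Y_j)\in[0,T]\times E$ such that every $(t,\mu)\in[0,T]\times\mathfrak M^2_m(H)$ satisfies $|t-t_j|\le\eps^2$ and $d_{-1,r}(\mu,\mu_{Y_j})\le\eps$ for some $j$. Let $X\in E_n$ with $\|X\|^2\le m$. Applying \eqref{eq:wass} to both $U_n$ and $U$ gives
\[
0\le(U_n-U)(t,X)\le\max_j\big\{(U_n-U)(t_j,P_nY_j)+C\|Y_j-P_nY_j\|\big\}+C(1+\sqrt m)\,\eps.
\]
The maximum does not depend on $(t,X)$, and it tends to zero by \eqref{eq:pointwise} and the continuity of $U$. Since $\eps$ is arbitrary and $(U_n-U)(t,X^\bx_n)=u_n(t,\bx)-\cV(t,\mu_\bx)$, this proves (ii).
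\end{proof}

\section{Projection of \texorpdfstring{$V$ onto $u_n$}{V onto un}}\label{sec:projection}

The proof of the main theorem is complete. We now show that the same point of view also gives the projection theorem.

\begin{theorem}\label{thm:projection}
Let Assumptions \ref{as:A} and \ref{as:coeff} hold. Suppose that $U(t,\cdot)$ is Fr\'echet differentiable on $E$ and that $DU(t,\cdot):E\to E$ is uniformly continuous, uniformly in $t\in[0,T]$. Then $u_n(t,\bx)=\cV(t,\mu_\bx)$ for all $n$, $t$ and $\bx$.
\end{theorem}

In \cite[Theorem 7.1]{dFGSW} the same regularity is assumed on the completion $E_{-1}$ of $E$ under $\|\cdot\|_{-1}$. This implies our hypothesis, because the inclusion $E\to E_{-1}$ is bounded. As in \cite{SW,dFGSW}, the key fact is that $DU(t,\cdot)$ maps $E_n$ into itself. We use it in the dynamic programming principle, which avoids the penalization and the enlarged class of test functions of \cite{dFGSW}.

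\begin{proof}
\textbf{Step 1: sampling.} Fix $n$. For a function $Z$ on $\Omega$ and $\theta\in(0,1)$, let $Z^\theta$ be the step function equal to $Z(\frac{i-1+\theta}n)$ on $A^n_i$. The map $Z\mapsto(Z^\theta)_\theta$ is a linear isometry from $E$ to $L^2(0,1;E_n)$. It commutes with $e^{s\cA}$, and $\int_0^1Z^\theta\,\dd\theta=P_nZ$. For $Y\in E_n$ and $Q\in\cE$,
\begin{equation}\label{eq:sample}
F(Y,Q^\theta)=F(Y,Q)^\theta,\qquad\int_0^1L(Y,Q^\theta)\,\dd\theta=L(Y,Q).
\end{equation}

A cyclic shift within each interval $A^n_i$ induces a unitary operator on $E$. This operator fixes every $Y\in E_n$ and preserves $U(t,\cdot)$ by Theorem~\ref{thm:main}(i), so it fixes $DU(t,Y)$. Averaging over all shifts shows that $DU(t,Y)\in E_n$.

Fix $\eps>0$. Since $DU$ is bounded and uniformly continuous, there is $C_\eps$ such that
\[
|U(t,Y+Z)-U(t,Y)-\lla DU(t,Y),Z\rra|\le\eps\|Z\|+C_\eps\|Z\|^2
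\]
for all $t,Y,Z$. Apply this to $Z$ and to $Z^\theta$, with $Y\in E_n$. The linear terms agree after integration in $\theta$, because $DU(t,Y)\in E_n$. Hence
\begin{equation}\label{eq:taylor}
\int_0^1U(t,Y+Z^\theta)\,\dd\theta\le U(t,Y+Z)+2\eps\|Z\|+2C_\eps\|Z\|^2.
\end{equation}

\textbf{Step 2: the cost of one time step.} Fix $X\in E_n$ and $0\le t<t+h\le T$. Let $Y=X^{q_0}$, which stays in $E_n$. For a control $b$ put $\kappa_b^2=\E\int_0^h(1+\|b\|_\Lambda^2)\,\dd s$ and
\begin{align*}
Z_b(s)&=\int_0^se^{(s-\tau)\cA}\big[F(Y(\tau),b(\tau))-F(Y(\tau),q_0)\big]\dd\tau,\\
I(b)&=\E\Big[\int_0^hL(X^b,b)\,\dd s+U(t+h,X^b(h))\Big],\\
\hat I(b)&=\E\Big[\int_0^hL(Y,b)\,\dd s+U(t+h,Y(h)+Z_b(h))\Big].
\end{align*}
For $s\le h$ we have $\E\|Z_b(s)\|^2\le Ch\kappa_b^2$ by \eqref{eq:growth}. The remainder $R=X^b-Y-Z_b$ starts at $0$ and is the mild solution with drift $F(X^b,b)-F(Y,b)$ and diffusion $\Sigma(X^b)-\Sigma(Y)$. Therefore $\E\|R(s)\|^2\le C\int_0^s\E\|R+Z_b\|^2\,\dd\tau$, and Gr\"onwall's inequality gives $\E\|R(s)\|^2\le Ch^2\kappa_b^2$. Since $L$ and $U$ are Lipschitz in the state,
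\begin{equation}\label{eq:freeze}
|I(b)-\hat I(b)|\le Ch\kappa_b.
\end{equation}
The constants do not depend on $X$, $t$ or $h$.

\textbf{Step 3: iteration.} Let $\delta(t)=\sup_{E_n}(U_n-U)(t,\cdot)\in[0,\infty]$, so that $\delta(T)=0$. For every $\cE_n$-valued control $b$,
\begin{equation}\label{eq:dpp}
U_n(t,X)\le\E\Big[\int_0^hL(X^b,b)\,\dd s+U_n(t+h,X^b(h))\Big]\le I(b)+\delta(t+h).
\end{equation}
For the first inequality, apply Theorem~\ref{thm:FGS}(ii) to increasing finite control sets $\cC_k$ whose union is dense in $\cE_n$, and approximate $b$ as in the proof of Lemma~\ref{lem:density}. The inequality passes to the limit by Lemma~\ref{lem:stability}, \eqref{eq:modulus} and $U_{\cC_k}\downarrow U_n$. The second inequality holds because $X^b(h)\in E_n$.

Let $\cC$ be the bounded countable set of Proposition~\ref{prop:HJB}, and let $a$ be a $\cC$-valued control. Then $\kappa_a\le Ch^{1/2}$ and $\|Z_a(h)\|\le Ch$. Fix $\tilde\Lambda$-valued Borel representatives of the elements of $\cC$, and put $a^\theta(s)=a(s)^\theta$. By Fubini's theorem, $a^\theta$ is an $\cE_n$-valued control for almost every $\theta$, and $\int_0^1\kappa_{a^\theta}^2\,\dd\theta=\kappa_a^2$. By Step 1, $Z_{a^\theta}(h)=Z_a(h)^\theta$ almost everywhere. Now \eqref{eq:sample} and \eqref{eq:taylor} give, with a new constant $C_\eps$,
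\[
\int_0^1\hat I(a^\theta)\,\dd\theta\le\hat I(a)+C\eps h+C_\eps h^2.
\]
Take $b=a^\theta$ in \eqref{eq:dpp}, use \eqref{eq:freeze} for $a^\theta$ and for $a$, and integrate in $\theta$:
\[
U_n(t,X)\le I(a)+\delta(t+h)+C\eps h+C_\eps h^{3/2}.
\]
By Theorem~\ref{thm:FGS}(ii), the infimum of $I(a)$ over $\cC$-valued controls is $U(t,X)$. Hence
\[
\delta(t)\le\delta(t+h)+C\eps h+C_\eps h^{3/2}.
\]
Iterate $k$ times with $h=(T-t)/k$. Letting $k\to\infty$ and then $\eps\to0$ gives $\delta(t)=0$, which is the assertion by Lemma~\ref{lem:particles}.
\end{proof}

\appendix
\section{Viscosity Solutions of PDEs in Hilbert Spaces}

We state the definition from \cite[Section 3.3]{FGS} for equation \eqref{eq:HJB}. A function $v$ is \emph{$\cB$-continuous} if $v(t_k,X_k)\to v(t,X)$ whenever $t_k\to t$, $X_k\rightharpoonup X$ and $\cB X_k\to\cB X$. Semicontinuity is defined along the same sequences.

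A \emph{test function} has the form $\psi(t,X)=\varphi(t,X)+\chi(t,\|X\|)$. Here $\varphi\in C^{1,2}((0,T)\times E)$ is $\cB$-lower semicontinuous and bounded on bounded sets, and $\partial_t\varphi$, $D\varphi$, $\cA^*D\varphi$, $D^2\varphi$ are uniformly continuous. The function $\chi\in C^{1,2}((0,T)\times\R)$ is such that $\chi(t,\cdot)$ is even and nondecreasing on $[0,\infty)$.

\begin{definition}\label{def:viscosity}
Let $v$ be $\cB$-continuous and bounded on bounded sets, with $v(T,\cdot)=U_T$. For a test function $\psi$ write
\[
\mathcal G\psi=\partial_t\psi+\tfrac12\Tr(\Sigma\Sigma^*D^2\psi)+\lla X,\cA^*D\varphi\rra.
\]
Then $v$ is a $\cB$-continuous viscosity solution of \eqref{eq:HJB} if, for every test function $\psi$,
\begin{align*}
\mathcal G\psi+\tilde{\mathcal H}(X,D\psi)&\ge0\quad\text{at local maxima of $v-\psi$ in $(0,T)\times E$},\\
-\mathcal G\psi+\tilde{\mathcal H}(X,-D\psi)&\le0\quad\text{at local minima of $v+\psi$ in $(0,T)\times E$}.
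\end{align*}
\end{definition}

The following is the special case of \cite[Theorems 3.66 and 2.24]{FGS} with autonomous Lipschitz data. In it, $E$ may be any real separable Hilbert space.

\begin{theorem}\label{thm:FGS}
Let $\cA,\cB$ satisfy Assumption~\ref{as:A} on $E$, and let $\cC$ be a Polish space. Let $F:E\times\cC\to E$, $\Sigma:E\to L_2(\Xi,E)$, $L:E\times\cC\to\R$ and $U_T:E\to\R$ be continuous. Suppose that \eqref{eq:lip} holds with $\|\cdot\|_{-1}$ in place of $\|\cdot\|_{-1,r}$, and that $F(0,\cdot)$ and $L(0,\cdot)$ are bounded. Let $U_\cC$ be the infimum of $J$ over progressively measurable $\cC$-valued processes. Then:
\begin{enumerate}[label=(\roman*)]
\item $U_\cC$ is a $\cB$-continuous viscosity solution of \eqref{eq:HJB} with the Hamiltonian $\tilde{\mathcal H}_\cC$ of \eqref{eq:HC}. It is the only continuous solution of polynomial growth that converges to $U_T$, uniformly on bounded sets, as $t\to T$.
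\item For $0\le t<t+h\le T$ and $X\in E$, with the infimum over the same processes,
\[
U_\cC(t,X)=\inf_a\E\Big[\int_0^hL(X^a(s),a(s))\,\dd s+U_\cC(t+h,X^a(h))\Big].
\]
\end{enumerate}
\end{theorem}

We apply this theorem only to bounded countable control sets. With the discrete metric these are Polish spaces, and the hypotheses follow from \eqref{eq:norms}, \eqref{eq:lip} and \eqref{eq:growth}. Every solution in $\mathcal S$ belongs to the uniqueness class in (i).

\begin{thebibliography}{99}

\bibitem{Card} P.~Cardaliaguet, \emph{Notes on mean field games (from P.-L.~Lions' lectures at Coll\`ege de France)}, lecture notes, 2013.

\bibitem{CLOS} G.~Cavagnari, S.~Lisini, C.~Orrieri, and G.~Savar\'e, \emph{Lagrangian, Eulerian and Kantorovich formulations of multi-agent optimal control problems: equivalence and Gamma-convergence}, J. Differential Equations \textbf{322} (2022), 268--364; arXiv:2011.07117.

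\bibitem{CDJM} A.~Cecchin, S.~Daudin, J.~Jackson, and M.~Martini, \emph{Quantitative convergence for mean field control with common noise and degenerate idiosyncratic noise}, arXiv:2409.14053 (2024).

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic equations in infinite dimensions}, second ed., Cambridge University Press, 2014.

\bibitem{DJS} S.~Daudin, J.~Jackson, and B.~Seeger, \emph{Error estimates for finite-dimensional approximations of Hamilton--Jacobi--Bellman equations on the Wasserstein space}, arXiv:2510.02652 (2025).

\bibitem{dFGSW} F.~de Feo, F.~Gozzi, A.~\'Swi\k{e}ch, and L.~Wessels, \emph{Stochastic optimal control of interacting particle systems in Hilbert spaces and applications}, arXiv:2511.21646 (2025).

\bibitem{DPT} M.~F.~Djete, D.~Possama\"i, and X.~Tan, \emph{McKean--Vlasov optimal control: limit theory and equivalence between different formulations}, Math. Oper. Res. \textbf{47} (2022), 2891--2930.

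\bibitem{FGS} G.~Fabbri, F.~Gozzi, and A.~\'Swi\k{e}ch, \emph{Stochastic optimal control in infinite dimension: dynamic programming and HJB equations}, Probability Theory and Stochastic Modelling, vol.~82, Springer, 2017.

\bibitem{GMS} W.~Gangbo, S.~Mayorga, and A.~\'Swi\k{e}ch, \emph{Finite dimensional approximations of Hamilton--Jacobi--Bellman equations in spaces of probability measures}, SIAM J. Math. Anal. \textbf{53} (2021), 1320--1356.

\bibitem{Lacker} D.~Lacker, \emph{Limit theory for controlled McKean--Vlasov dynamics}, SIAM J. Control Optim. \textbf{55} (2017), 1641--1672.

\bibitem{MS} S.~Mayorga and A.~\'Swi\k{e}ch, \emph{Finite dimensional approximations of Hamilton--Jacobi--Bellman equations for stochastic particle systems with common noise}, SIAM J. Control Optim. \textbf{61} (2023), 820--851.

\bibitem{SW} A.~\'Swi\k{e}ch and L.~Wessels, \emph{Finite dimensional projections of HJB equations in the Wasserstein space}, arXiv:2408.07688 (2024).

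\end{thebibliography}

\end{document}
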